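\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rigidity and Optimal Regularity of Conformal Infinity\\ for Vacuum Space-Times of Odd Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how regular Penrose's conformal boundary can be for the nonlinear Einstein vacuum equations in odd space-time dimension $n+1\geq 5$. A solution whose future has a smooth conformal compactification is shown to be flat, with no assumption on its size, topology or rate of decay. A solution which disperses like a free wave has a conformal completion of H\"older class $C^{(n-1)/2}$. Unless it is flat, it has none of class $C^k$ with $k>(n-1)/2$ and $k\geq 2$.
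\end{abstract}

\maketitle

\section{Introduction}

A Lorentzian manifold $(M,g)$ of dimension $n+1$ solves the Einstein vacuum equations when
\begin{equation}\label{eq.vac}
R_{\mu\nu}=0.
\end{equation}
R. Penrose \cite{Pe} proposed to describe isolated solutions by a rescaled metric $\tilde g=\Omega^2g$ which extends smoothly to a boundary $\{\Omega=0\}$. The Minkowski metric $m=-dt^2+|dx|^2$ has such a boundary in every dimension. That it survives a perturbation was proved by H. Friedrich \cite{Fr} for $n=3$, and by M. T. Anderson and P. T. Chru\'sciel \cite{AC} for all odd $n$.

\begin{theorem}[H. Friedrich; M. T. Anderson, P. T. Chru\'sciel]\label{thm.even}
Let $n+1\geq4$ be even. Consider hyperboloidal vacuum data which are conformally smooth and close enough to those of a hyperboloid in Minkowski space-time. Their future development has a smooth conformal compactification, obtained by adding null infinity and one point at time-like infinity.
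\end{theorem}

The method of \cite{AC} does not apply when $n+1$ is odd, and linear theory points to a reason. A free wave behaves near null infinity like $r^{-\lambda}$ times its radiation field \cite{Fl}, where
$$
r=|x|,\qquad \lambda=\frac{n-1}{2},
$$
and $\lambda$ is now a half-integer. S. Hollands and R. M. Wald \cite{HW} showed that, for non-trivial compactly supported \emph{linearized} perturbations of $m$, the unphysical Weyl tensor begins with a half-integer power of $\Omega$. Expansions in $r^{-1/2}$ are therefore usually postulated, as in \cite{GR}. For $n+1\geq9$, P. T. Chru\'sciel and R. Tagne Wafo \cite{CW} obtained polyhomogeneous expansions for a class of small solutions. M. Mars and G. S\'anchez-P\'erez \cite{MS} recently solved (\ref{eq.vac}) to infinite order at a smooth null infinity. Their formal solutions exist in all dimensions, but carry free radiative data only in even ones.

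To our knowledge the nonlinear question has remained open: does \emph{any} curved solution of odd dimension have a compactification as in Theorem \ref{thm.even}, and if not, what is the best regularity available? Linearization at $m$ says nothing about large or exceptional solutions, and an expansion in one gauge does not exclude a smoother completion in another. We address both questions.

\begin{definition}\label{def.comp}
A smooth future compactification of $(M,g)$ is a smooth Lorentzian manifold $(\widetilde M,\tilde g)$ containing $M$ as an open subset, with functions $\Omega,\tau\in C^\infty(\widetilde M)$ such that
\begin{itemize}
\item[(C1)] $\Omega>0$ and $\tilde g=\Omega^2g$ on $M$, and $\Omega=0$ on $\partial M$;
\item[(C2)] at no point of $\partial M$ do $d\Omega$ and the Hessian of $\Omega$ both vanish;
\item[(C3)] $d\tau$ is time-like, and $\overline M\cap\{\tau\geq\tau(q)\}$ is compact for every $q\in\overline M$.
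\end{itemize}
\end{definition}

Closure and boundary are taken in $\widetilde M$. For a hyperboloidal development, $\widetilde M$ is taken to lie strictly to the future of the initial slice. Condition (C2) combines the usual requirements at null and at time-like infinity. Condition (C3) holds, for instance, when $M$ is the chronological past of a point in a globally hyperbolic $\widetilde M$, with $\tau$ a Cauchy temporal function \cite{BS}.

Our first main result shows that Theorem \ref{thm.even} has no curved analogue in odd dimensions.

\begin{theorem}\label{thm.rigid}
Let $n+1\geq5$ be odd. A solution of (\ref{eq.vac}) which has a smooth future compactification is flat.
\end{theorem}

The second requires no conformal regularity at time-like infinity, and locates the threshold. Let $Z$ stand for any of the vector fields $\partial_\mu$, $x_\mu\partial_\nu-x_\nu\partial_\mu$ and $x^\mu\partial_\mu$.

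\begin{definition}\label{def.disp}
A smooth solution $g=m+h$ of (\ref{eq.vac}) on $\{t\geq0\}\subset\mathbb R^{1+n}$ is dispersive if the slices $t=\mathrm{const}$ are space-like, $(t,x)$ are wave coordinates, and for every multi-index $I$
\begin{equation}\label{eq.decay}
|Z^Ih_{\mu\nu}|\leq C_I(1+t+r)^{-\lambda}.
\end{equation}
\end{definition}

The constants need not be small. The class contains an infinite dimensional family of curved solutions by a result of F. Wang \cite[Proposition 3.2 and Lemma 7.2]{W}; see \cite{CCL} for earlier global existence results. Namely, let $n\geq4$ and $0<\delta<\frac12$. Suppose $(h,\partial_th)|_{t=0}$ satisfy the constraints and the gauge condition, are symbols of orders $-\lambda-\delta$ and $-\lambda-\delta-1$, and are small in a corresponding weighted Sobolev norm. Then the solution is global, and (\ref{eq.decay}) holds with an extra factor $(1+|t-r|)^{-\delta}$.

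For real $k$ write $C^k=C^{\lfloor k\rfloor,k-\lfloor k\rfloor}$. We use a very weak notion of conformal boundary.

\begin{definition}\label{def.end}
Let $k\geq2$. A null geodesic $c:[s_0,\infty)\to M$ has a conformal endpoint of class $C^k$ if a neighborhood $U$ of a final segment of $c$ has an open $C^3$ embedding into a manifold with a $C^k$ Lorentzian metric $\bar g$, such that $\bar g=\omega^2g$ on $U$ for some $\omega>0$ and $c(s)$ converges as $s\to\infty$.
\end{definition}

\begin{theorem}\label{thm.sharp}
Let $n+1\geq5$ be odd and let $g$ be dispersive.
\begin{itemize}
\item[(i)] There are coordinates $(u,\rho,\theta)$ near null infinity in which $\rho^2g$ extends to the null boundary $\{\rho=0\}=\mathbb R_u\times\mathbb S^{n-1}_\theta$ as a Lorentzian metric of class $C^{\lambda}$. The curves $c_{u,\theta}$ on which $(u,\theta)$ is constant are null geodesics of $g$ with affine parameter $1/\rho$.
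\item[(ii)] If $g$ is not flat, then for all $(u,\theta)$ in a non-empty open set, $c_{u,\theta}$ has no conformal endpoint of class $C^k$ for any $k>\lambda$ with $k\geq2$.
\end{itemize}
\end{theorem}

Thus no curved dispersive solution is asymptotically simple with a $C^{n/2}$ conformal metric. For $n\geq6$ the exponent $\lambda$ is optimal on the H\"older scale. In five dimensions $C^{1,1/2}$ is attained and $C^2$ is impossible; we do not treat the exponents in between. The analogous question at spatial infinity was studied for Myers--Perry metrics in \cite{CC}.

Finally, smoothness in $\sqrt\rho$ does propagate, so that no logarithms are created along null infinity.

\begin{theorem}\label{thm.half}
In the situation of Theorem \ref{thm.sharp}, suppose that on one cone $\{t-r=u_0\}$ the functions $r^\lambda h_{\mu\nu}$ are smooth in $(r^{-1/2},x/r)$ up to $r=\infty$. Then the components of $\rho^2g$ in the coordinates $(u,\rho,\theta)$ are smooth functions of $(u,\sqrt\rho,\theta)$ up to $\rho=0$, for all $u$.
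\end{theorem}

Some condition at late times is needed for rigidity, since the Schwarzschild metric has a smooth null infinity in every dimension. Whether a vacuum solution without horizons can keep its mass forever is a separate problem, which we do not address.

The paper is arranged as follows. Section \ref{sec.geo} describes the conformal boundary and fixes notation. In Section \ref{sec.conf} we derive a wave equation for the rescaled curvature which is regular at $\Omega=0$, and show that in odd dimensions its solution vanishes there to infinite order. In Section \ref{sec.null} we construct the completion of Theorem \ref{thm.sharp} and compare it, through Jacobi fields, with any other. Section \ref{sec.energy} contains the energy estimates and the proofs of Theorems \ref{thm.rigid} and \ref{thm.sharp}. Theorem \ref{thm.half} is proved in Section \ref{sec.half}.

\section{Geometric Setting}\label{sec.geo}

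This section collects the tools used later. From now on $n\geq4$ is even, so that $\lambda\geq\frac32$ is not an integer.

\subsection{The Conformal Boundary}
Let a solution of (\ref{eq.vac}) have a smooth future compactification. Write $P$ for the Schouten tensor of $\tilde g$, and set
$$
N=\tilde\nabla\Omega,\qquad \kappa=\tfrac1{n+1}(\Box_{\tilde g}\Omega+\Omega\tr_{\tilde g}P).
$$
The Schouten tensor of $g$ equals $P+\Omega^{-1}\tilde\nabla^2\Omega-\frac12\Omega^{-2}\tilde g(N,N)\tilde g$, and it vanishes. Hence on $M$, and by continuity on $\overline M$,
\begin{equation}\label{eq.omega}
\tilde\nabla^2\Omega=\kappa\tilde g-\Omega P,\qquad \tilde g(N,N)=2\kappa\Omega.
\end{equation}
Let $\scri=\{q\in\partial M: N(q)\neq0\}$.

\begin{lemma}\label{lem.bdry}
The set $\scri$ is a null hypersurface tangent to $N$, near which $M=\{\Omega>0\}$. It is dense in $\partial M$. The other points of $\partial M$ are non-degenerate critical points of $\Omega$, at which $\kappa\neq0$.
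\end{lemma}
\begin{proof}
A point of $\scri$ has small neighborhoods $U$ with $U\cap\{\Omega>0\}$ connected. This set meets $M$ but not $\partial M$, so it equals $U\cap M$. The second equation in (\ref{eq.omega}) shows that $N$ is null and tangent to $\scri$. The last assertion follows from (C2) and the first equation.

If a critical point $p$ were isolated in $\partial M$, a punctured ball around $p$ would lie in $M$. This is impossible because the Hessian $\kappa(p)\tilde g$ is indefinite. Since non-degenerate critical points are isolated, $p$ is a limit of points of $\scri$.
\end{proof}

\begin{lemma}\label{lem.gen}
Let $q\in\scri$ and choose $\varepsilon=\pm1$ so that $\varepsilon N\tau>0$ at $q$. The integral curve $c(v)$ of $\varepsilon N$ starting at $q$ stays in $\scri$ for all $v\geq0$ and converges to a point $p\in\partial M\setminus\scri$. Moreover $b=-\varepsilon\kappa(p)$ is positive, and
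$$
|N\tau(c(v))|=e^{-(b+o(1))v}\quad\text{as } v\to\infty.
$$
\end{lemma}
\begin{proof}
The curve stays in $\scri$ because $N$ is tangent to $\scri$, $\partial M$ is closed, and a zero of $N$ is not reached in finite time. On $\scri$ we have $N\tau\neq0$, since $N$ is null and non-zero. So $\tau$ increases along $c$, and by (C3) the curve exists for all $v\geq0$ and stays in a compact set.

Its limit set is non-empty, connected and invariant, and $\tau$ is constant on it. There $N\tau=0$, hence $N=0$. By Lemma \ref{lem.bdry} the limit set is a single point $p$.

In coordinates $w$ centered at $p$ we have $N=\kappa(p)w+O(|w|^2)$. Thus $\frac d{dv}\log|w|\to-b\neq0$, and convergence to $p$ forces $b>0$. Finally $|N\tau|\simeq|N|\simeq|w|$ along $c$, again because $N$ is null and $d\tau$ is time-like.
\end{proof}

\subsection{The Tractor Bundle}
We recall the following facts from \cite{BEG}. A conformal manifold carries a vector bundle $\mathcal T$ with a non-degenerate metric and a metric connection. Each metric $g$ in the conformal class, with Schouten tensor $P^g$, identifies $\mathcal T$ with $\mathbb R\oplus T^*M\oplus\mathbb R$. In this splitting $(a,\eta,b)$ has square $2ab+g^{-1}(\eta,\eta)$, and
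$$
\nabla_\mu(a,\eta_\nu,b)=\big(\partial_\mu a-\eta_\mu,\ \nabla_\mu\eta_\nu+g_{\mu\nu}b+P^g_{\mu\nu}a,\ \partial_\mu b-P^g_{\mu\nu}\eta^\nu\big).
$$
The element $(0,\eta,0)$ in the splitting of $g$ is $(0,\Omega\eta,-\eta(N))$ in the splitting of $\tilde g=\Omega^2g$.

In our situation $\mathcal T$, its metric and its connection are smooth on all of $\widetilde M$. Over $M$, use the splitting of $g$ to define the isometric embedding $\iota(\eta)=(0,\eta,0)$ and the section $Y=(1,0,0)$. Since $P^g=0$,
\begin{equation}\label{eq.iota}
\nabla_\mu\iota(\eta)=\iota(\nabla_\mu\eta)-\eta_\mu Y,\qquad \nabla Y=0.
\end{equation}
We extend $\iota$ to covariant tensors factor by factor.

\subsection{Symbol Spaces}
For a dispersive solution we use the coordinates $u=t-r$, $r$ and $\theta=x/r$. Capital indices refer to local coordinates on $\mathbb S^{n-1}$. Set
$$
L=(1,\theta),\quad \underline L=(1,-\theta),\quad e_A=\partial_AL,\quad \sigma_{AB}=m(e_A,e_B),\quad L_\mu=m_{\mu\nu}L^\nu.
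$$
Thus $\sigma$ is the round metric. Write $h_{LL}$, $h_{LA}$, $h_{AB}$ for the contractions of $h$ with $L$ and $e_A$. A hat denotes the $\sigma$-trace-free part.

Let $S^a$ be the space of smooth functions, defined for large $r$, all of whose derivatives by $\partial_u$, $r\partial_r$ and $\partial_A$ are $O(r^a)$, uniformly for bounded $u$. For vectors this refers to Cartesian components. By (\ref{eq.decay}) we have $h_{\mu\nu}\in S^{-\lambda}$. Also $L^\mu\partial_\mu=\partial_r$, and
\begin{equation}\label{eq.sym}
\partial_\mu f+L_\mu\partial_uf\in S^{a-1}\quad\text{for } f\in S^a,\qquad S^{-2\lambda}\subset S^{-\lambda-3/2}.
\end{equation}

\section{Conformal Transformation of the Curvature}\label{sec.conf}

In this section $(M,g)$ is as in Theorem \ref{thm.rigid}. Let $R$ be the Riemann tensor of $g$ and $C$ the Weyl tensor of $\tilde g$, both with lower indices. Then $R=\Omega^{-2}C$.

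\subsection{A Regular Wave Equation}
The section $W$ in the next lemma is, up to a constant, the known $W$-tractor; see \cite{GP}. We include the short calculation.

\begin{lemma}\label{lem.W}
There is a smooth section $W$ of $\mathcal T^{\otimes4}$ over $\widetilde M$ with $\iota(R)=\Omega^2W$ on $M$.
\end{lemma}
\begin{proof}
In this proof indices are moved with $\tilde g$. In the splitting of $\tilde g$, the non-zero components of $\Omega^{-2}\iota(R)$ are, up to signs and permutations,
$$
C_{\alpha\beta\mu\nu},\qquad \Omega^{-1}N^\alpha C_{\alpha\beta\mu\nu},\qquad \Omega^{-2}N^\alpha N^\mu C_{\alpha\beta\mu\nu}.
$$
The Bianchi identity $\nabla^\alpha R_{\alpha\beta\mu\nu}=0$ is equivalent to $\tilde\nabla^\alpha(\Omega^{2-n}C_{\alpha\beta\mu\nu})=0$, that is,
\begin{equation}\label{eq.cotton}
N^\alpha C_{\alpha\beta\mu\nu}=\Omega A_{\beta\mu\nu},\qquad A_{\beta\mu\nu}=\tfrac1{n-2}\tilde\nabla^\alpha C_{\alpha\beta\mu\nu}.
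\end{equation}
Apply $\tilde\nabla^\mu$ and use (\ref{eq.omega}):
$$
-\Omega P^{\alpha\mu}C_{\alpha\beta\mu\nu}+(n-2)N^\alpha A_{\nu\alpha\beta}=N^\mu A_{\beta\mu\nu}+\Omega\tilde\nabla^\mu A_{\beta\mu\nu}.
$$
By (\ref{eq.cotton}), both $N^\alpha A_{\nu\alpha\beta}$ and $N^\mu A_{\beta\mu\nu}$ equal $\Omega^{-1}N^\alpha N^\mu C_{\alpha\beta\mu\nu}$. Hence
$$
(n-3)\,\Omega^{-2}N^\alpha N^\mu C_{\alpha\beta\mu\nu}=\tilde\nabla^\mu A_{\beta\mu\nu}+P^{\alpha\mu}C_{\alpha\beta\mu\nu}.
$$
As $n\geq4$, all three components are restrictions of smooth tensors on $\widetilde M$.
\end{proof}

The Bianchi identities and (\ref{eq.vac}) give the standard equation $\Box_gR=Q(R,R)$, where $Q$ is a fixed linear combination of double contractions. We let $Q$ act on $\mathcal T^{\otimes4}$ by the same contractions, taken with the tractor metric. The following is a nonlinear version of the equation used for linearized fields in \cite{HW}.

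\begin{proposition}\label{prop.wave}
The section $\psi=\Omega^{2-\lambda}W$ satisfies on $M$
\begin{equation}\label{eq.wave}
\mathcal P\psi:=\Box_{\tilde g}\psi-\tfrac{n-1}{4n}\mathrm{Scal}(\tilde g)\,\psi-Q(W,\psi)=0.
\end{equation}
The linear operator $\mathcal P$ has smooth coefficients on $\widetilde M$.
\end{proposition}
\begin{proof}
By (\ref{eq.iota}), $\Box_g\iota(R)-\iota(\Box_gR)$ is a sum of terms of two kinds. Those with one factor $Y$ contain a divergence of $R$, and those with two contain a trace of $R$. All of them vanish. Since $\iota$ is isometric and $\iota(R)=\Omega^2W=\Omega^\lambda\psi$,
$$
\Box_g(\Omega^\lambda\psi)=Q(\iota(R),\iota(R))=\Omega^{\lambda+2}Q(W,\psi).
$$
The conformal wave operator keeps its covariance when coupled to a fixed connection. As $\mathrm{Scal}(g)=0$, the left side is $\Omega^{\lambda+2}\big(\Box_{\tilde g}-\frac{n-1}{4n}\mathrm{Scal}(\tilde g)\big)\psi$.
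\end{proof}

\subsection{Vanishing at the Boundary}
The parity of the dimension enters here. The transport equations below are of the type found in Hadamard's construction of a parametrix.

\begin{proposition}\label{prop.flat}
Extended by zero outside $M$, the section $\psi$ is a smooth solution of $\mathcal P\psi=0$ on $\widetilde M$.
\end{proposition}
\begin{proof}
We first show that $W$ vanishes to infinite order on $\scri$. Suppose that $W=\Omega^jf$ near $\scri$, with $f$ smooth. This is true for $j=0$, and it suffices to prove that $f=0$ on $\scri$.

For any real $a$, (\ref{eq.omega}) gives on $M$
$$
\mathcal P(\Omega^af)=2a\,\Omega^{a-1}\big(\nabla_Nf+(\lambda+a)\kappa f\big)+\Omega^a(\mathcal P-a\tr_{\tilde g}P)f.
$$
Take $a=j+2-\lambda$, so that $\Omega^af=\psi$. Since $\lambda$ is not an integer, $a\neq0$. Dividing by $\Omega^{a-1}$ and passing to the boundary, we obtain
\begin{equation}\label{eq.transport}
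\nabla_Nf+(j+2)\kappa f=0\quad\text{on }\scri.
\end{equation}

Fix $q\in\scri$ and let $c,p,b$ be as in Lemma \ref{lem.gen}. In a smooth frame near $p$, (\ref{eq.transport}) reads $\frac d{dv}f=((j+2)b+o(1))f$ along $c$, where $o(1)$ is a matrix tending to zero. So if $f(q)\neq0$, then
$$
|f(c(v))|=e^{((j+2)b+o(1))v}.
$$
On the other hand, with $V=\tilde\nabla\tau$ we have $(\nabla_V)^jW=j!\,(N\tau)^jf$ on $\scri$. The left side is bounded near $p$, so Lemma \ref{lem.gen} gives $|f(c(v))|\leq e^{(jb+o(1))v}$. As $b>0$, we conclude that $f(q)=0$. This completes the induction.

Because $\scri$ is dense, $W$ vanishes to infinite order on all of $\partial M$. Let $d$ be the distance to $\partial M$ in an auxiliary Riemannian metric. Locally, every derivative of $W$ is then $O(d^l)$ for all $l$. Moreover $\Omega\geq c_0d^2$ on $M$ near each boundary point. This is clear near $\scri$. Near a critical point, Morse coordinates give, where $\Omega>0$,
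$$
\Omega=|w'|^2-|w''|^2\geq(|w'|-|w''|)^2\geq\operatorname{dist}(w,\{\Omega=0\})^2,
$$
and any path from $M$ to $\{\Omega=0\}$ meets $\partial M$. Hence every derivative of $\Omega^{2-\lambda}W$ is $O(d^l)$ for all $l$, and the extension by zero is a smooth solution.
\end{proof}

\begin{remark}
For odd $n\geq5$ the induction stops at $j=\lambda-2$, where $a=0$. Then $\psi$ is smooth up to $\scri$ and need not vanish there. Its boundary value is the radiation field of the curvature.
\end{remark}

\section{Null Geodesics}\label{sec.null}

In this section $g$ is dispersive. We construct coordinates of Newman--Unti type \cite{NU} by solving the geodesic equation from infinity. We then show that the angular part of the metric in these coordinates inherits the regularity of any conformal extension.

\subsection{Consequences of the Harmonic Gauge Condition}
As in \cite{LR} and \cite{W}, the gauge condition improves the decay of certain components. Write $\Gamma(X,X')^\mu=\Gamma^\mu_{\alpha\beta}X^\alpha X'^\beta$.

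\begin{lemma}\label{lem.gauge}
The following hold, the last one uniformly for bounded $u$:
\begin{gather}
\partial_uh_{LL},\ \partial_uh_{LA},\ \partial_u(\sigma^{AB}h_{AB})\in S^{-\lambda-1},\label{eq.good}\\
\Gamma(L,L)\in S^{-\lambda-1},\qquad \partial_u\Gamma(L,L)\in S^{-\lambda-1}L+S^{-\lambda-2},\label{eq.gamma}\\
|R_{\alpha\beta\mu\nu}|\leq C|\partial_u^2\hat h|_\sigma+O(r^{-\lambda-1}).\label{eq.riem}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{eq.sym}), the condition $g^{\alpha\beta}(\partial_\alpha h_{\beta\mu}-\frac12\partial_\mu h_{\alpha\beta})=0$ implies
\begin{equation}\label{eq.harm}
\partial_u\big(h_{\mu\nu}L^\nu-\tfrac12L_\mu\tr_mh\big)\in S^{-\lambda-1}.
\end{equation}
Contracting with $L$, $e_A$ and $\underline L$ gives (\ref{eq.good}), since $\tr_mh=-h(L,\underline L)+\sigma^{AB}h_{AB}$.

Next,
$$
g_{\mu\nu}\Gamma(L,L)^\nu=\partial_r(h_{\mu\nu}L^\nu)-\tfrac12\partial_\mu h_{LL}+h(L,\partial_\mu L),
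$$
where $\partial_\mu L$ is a combination of the $r^{-1}e_A$. By (\ref{eq.sym}), (\ref{eq.good}) and (\ref{eq.harm}), each term on the right lies in $S^{-\lambda-1}$, and its $u$-derivative lies in $S^{-\lambda-1}L_\mu+S^{-\lambda-2}$. Raising the index with $g$ instead of $m$ costs an error in $S^{-2\lambda-1}$. This proves (\ref{eq.gamma}).

Finally, the curvature equals its linearization modulo $S^{-2\lambda}$. For constant vectors $X_i$ put $X_{ij}=m(L,X_i)X_j-m(L,X_j)X_i$. By (\ref{eq.sym}),
$$
R(X_1,X_2,X_3,X_4)=-\tfrac12(\partial_u^2h)(X_{12},X_{34})\quad\text{modulo } S^{-\lambda-1}.
$$
The vectors $X_{ij}$ lie in $L^\perp=\operatorname{span}\{L,e_A\}$, so (\ref{eq.riem}) follows from (\ref{eq.good}).
\end{proof}

\subsection{Coordinates at Null Infinity}
Let $\Phi_0(u,s,\theta)=(u+s,s\theta)$. We use the spaces $S^a$ with $s$ in place of $r$, and regard functions on space-time as functions of $(u,s,\theta)$ through $\Phi_0$.

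\begin{lemma}\label{lem.geod}
There is $y\in S^{1-\lambda}$ such that, with $\Phi=\Phi_0+y$, every curve $s\mapsto\Phi(u,s,\theta)$ is an affinely parametrized geodesic. Moreover, for some scalar $a\in S^{1-\lambda}$,
\begin{equation}\label{eq.dy}
\partial_uy-aL\in S^{1/2-\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
With $z=s\partial_sy$, the geodesic equation is $\partial_s^2y=s^{-\lambda-1}F$, where
$$
F(u,s,\theta;y,z)=-s^{\lambda+1}\,\Gamma|_{\Phi_0+y}(L+z/s,\,L+z/s).
$$
Let $(u',r',\theta')$ be the coordinates of $\Phi_0+y$, for $|y|\leq1$ and $s$ large. Then $u'-u$, $r'-s$ and $s(\theta'-\theta)$ are smooth functions of $(1/s,\theta,y)$. So $L+z/s=L'+\zeta/s$, where $L'=(1,\theta')$ and $\zeta$ is smooth in $(1/s,\theta,y,z)$. Therefore
\begin{equation}\label{eq.F}
F=-s^{\lambda+1}\Gamma(L',L')-2s^\lambda\Gamma(L',\zeta)-s^{\lambda-1}\Gamma(\zeta,\zeta).
\end{equation}
Since $\Gamma\in S^{-\lambda}$ and (\ref{eq.gamma}) holds, $F$ and all its derivatives in $(y,z)$ lie in $S^0$, uniformly for $|y|,|z|\leq1$.

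We solve
\begin{equation}\label{eq.fix}
y(s)=s^{1-\lambda}\int_1^\infty(w-1)w^{-\lambda-1}F(ws)\,dw,\qquad
z(s)=-s^{1-\lambda}\int_1^\infty w^{-\lambda-1}F(ws)\,dw,
\end{equation}
where $F(s)$ abbreviates $F(u,s,\theta;y(s),z(s))$. Let $u$ be bounded and $s_0$ large. As $\lambda>1$, the right sides define a contraction on the unit ball of bounded continuous functions on $[s_0,\infty)$, which depends smoothly on $(u,\theta)$. So the fixed point has bounded derivatives of all orders in $(u,\theta)$. By uniqueness, the solutions for different ranges of $u$ agree.

The equations $s\partial_sy=z$ and $s\partial_sz=z+s^{1-\lambda}F$ now give $y,z\in S^0$. Then (\ref{eq.fix}) gives $y,z\in S^{1-\lambda}$. Replacing $(y,z)$ by $(0,0)$ in $F$, we find
$$
\partial_s^2y+\Gamma(L,L)\in S^{-2\lambda}\subset S^{-\lambda-3/2}.
$$
Differentiate in $u$, use (\ref{eq.gamma}), and integrate twice from $s=\infty$. This gives (\ref{eq.dy}).
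\end{proof}

The map $\Phi\circ\Phi_0^{-1}$ differs from the identity by $O(s^{1-\lambda})$, together with its first Cartesian derivatives. Hence $(u,s,\theta)$ serve as new coordinates for $s$ large, locally uniformly in $u$. They cover every region $\{|t-r|\leq U,\ r\geq r_0(U)\}$ with $r_0(U)$ large enough. Set $\rho=1/s$ and $c_{u,\theta}=\Phi(u,\cdot,\theta)$.

\begin{proposition}\label{prop.metric}
The geodesics $c_{u,\theta}$ are null, and
\begin{equation}\label{eq.NU}
\rho^2\Phi^*g=2\,du\,d\rho+(\alpha-\rho^2)\,du^2+2\beta_A\,du\,d\theta^A+\gamma_{AB}\,d\theta^Ad\theta^B,
\end{equation}
with $\alpha,\ \beta_A,\ \gamma_{AB}-\sigma_{AB}\in S^{-\lambda}$. This metric extends across $\rho=0$ in the class $C^\lambda$. Moreover,
\begin{equation}\label{eq.compare}
\partial_u\hat\gamma-\partial_u\hat h\in S^{-\lambda-1/2}.
\end{equation}
\end{proposition}
\begin{proof}
We have $\Phi_s=L+\partial_sy$, $\Phi_u=\partial_t+\partial_uy$ and $\Phi_A=se_A+\partial_Ay$. The function $g(\Phi_s,\Phi_s)$ is constant in $s$ and tends to zero, so it vanishes. By the Gauss lemma, $g(\Phi_s,\Phi_u)$ and $g(\Phi_s,\Phi_A)$ are then constant in $s$ too. They equal $-1+O(s^{1-\lambda})$ and $O(s^{1-\lambda})$, hence $-1$ and $0$. This gives the form (\ref{eq.NU}).

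The bounds on $\alpha$ and $\beta_A$ follow from $y\in S^{1-\lambda}$ and $h\in S^{-\lambda}$. Since $h\circ\Phi-h\circ\Phi_0\in S^{1-2\lambda}\subset S^{-\lambda-1/2}$,
$$
\gamma_{AB}=\sigma_{AB}+h_{AB}+s^{-1}\big(m(e_A,\partial_By)+m(e_B,\partial_Ay)\big)\quad\text{modulo } S^{-\lambda-1/2}.
$$
In particular $\gamma-\sigma\in S^{-\lambda}$. Now $m(e_A,\partial_B(aL))=a\sigma_{AB}$, so (\ref{eq.dy}) gives
$$
\partial_u\gamma_{AB}=\partial_uh_{AB}+2s^{-1}a\,\sigma_{AB}\quad\text{modulo } S^{-\lambda-1/2}.
$$
The trace-free part of this is (\ref{eq.compare}).

Finally, the derivatives of order $l$ in $(u,\rho,\theta)$ of an element of $S^{-\lambda}$ are $O(\rho^{\lambda-l})$. Its extension by zero to $\rho\leq0$ is therefore of class $C^{n/2-1,1/2}=C^\lambda$.
\end{proof}

\subsection{Conformal Endpoints}

\begin{proposition}\label{prop.end}
If $c=c_{u,\theta}$ has a conformal endpoint of class $C^k$, $k\geq2$, then $\rho\mapsto\gamma_{AB}(u,\rho,\theta)$ is of class $C^k$ up to $\rho=0$.
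\end{proposition}
\begin{proof}
Let $\bar g=\omega^2g$ be as in Definition \ref{def.end}. The curve $c$ is a null geodesic of $\bar g$, with an affine parameter $v$ given by $dv/ds=\omega^2$. A prime denotes $d/dv$.

Near the endpoint choose coordinates $w^\mu$ with $dw^0$ time-like and $w^0$ increasing along $c$. As $c$ is null, $X=dw/dw^0$ is bounded. The function $p=dw^0/dv$ satisfies $dp/dw^0=-\bar\Gamma^0(X,X)p$, so it is bounded above and below. Hence $v$ has a finite limit, which we take to be $0$, and $c$ extends to $v=0$ as a null geodesic of class $C^{k+1}$. Parallel frames along it are $C^k$, and the curvature components in such a frame are $C^{k-2}$ functions of $v\in[-\epsilon,0]$.

The Ricci tensors are related by $\mathrm{Ric}(g)=\mathrm{Ric}(\bar g)+(n-1)\omega^{-1}\bar\nabla^2\omega$ modulo a multiple of $\bar g$. So (\ref{eq.vac}) gives along $c$
$$
\omega''+\tfrac1{n-1}\mathrm{Ric}(\bar g)(c',c')\,\omega=0.
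$$
Because $s'=\omega^{-2}$, the function $\phi=s\omega$ solves the same equation, and $\omega\phi'-\phi\omega'=1$. Both solutions extend to $v=0$ in the class $C^k$. Since $s\to\infty$, we have $\omega(0)=0$, and so $\phi(0)\neq0$. Thus $\rho=\omega/\phi$ is $C^k$ with $\rho'=-\phi^{-2}\neq0$, and $v$ is a $C^k$ function of $\rho$ up to $\rho=0$.

The field $\Phi_A$ is the variation field of a family of null geodesics, and it is orthogonal to $c'$. After affine reparametrization of the family for $\bar g$, it changes by a multiple of $c'$ and becomes a Jacobi field of $\bar g$. Let $E_1,\dots,E_{n-1}$ be $\bar g$-parallel, orthonormal and orthogonal to $c'$. The components $J_A^i=\bar g(\Phi_A,E_i)$ then solve a linear system $J_A''+KJ_A=0$ with $K\in C^{k-2}[-\epsilon,0]$. So they are $C^k$ up to $v=0$. The result follows from
$$
\gamma_{AB}=s^{-2}g(\Phi_A,\Phi_B)=\phi^{-2}\sum_iJ_A^iJ_B^i.\qedhere
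$$
\end{proof}

\section{Energy Estimates}\label{sec.energy}

We now pass from vanishing at infinity to vanishing in the interior. In both settings this is a linear estimate for the curvature, run backwards in time.

\subsection{On a Compactification}

\begin{proposition}\label{prop.unique}
Under (C3), a smooth solution of $\mathcal P\psi=0$ on $\widetilde M$ which is supported in $\overline M$ vanishes.
\end{proposition}
\begin{proof}
Fix $q\in\overline M$ and let $K=\overline M\cap\{\tau\geq\tau(q)\}$. Choose a positive definite metric on $\mathcal T^{\otimes4}$ and a connection $D$ preserving it. Put $e=|D\psi|^2+|\psi|^2$, using an auxiliary Riemannian metric on $\widetilde M$. On the compact set $K$ the equation gives $|\tilde g^{\mu\nu}D_\mu D_\nu\psi|\leq C\sqrt e$. Define
$$
J_\mu=\Big(\langle D_\mu\psi,D_\nu\psi\rangle-\tfrac12\tilde g_{\mu\nu}\big(\tilde g^{\alpha\beta}\langle D_\alpha\psi,D_\beta\psi\rangle+|\psi|^2\big)\Big)\tilde\nabla^\nu\tau.
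$$
Then $J(\tilde\nabla\tau)\simeq e$ and $|\operatorname{div}J|\leq Ce$ on $K$.

Let $E(a)$ be the integral of $e$ over $\{\tau=a\}$. It vanishes for $a>a_1=\max_K\tau$. The divergence theorem gives $E(a)\leq C\int_a^{a_1}E$ for $\tau(q)\leq a\leq a_1$. By Gronwall's inequality $E=0$ there, so $\psi(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigid}]
Propositions \ref{prop.flat} and \ref{prop.unique} give $\psi=0$. Since $\iota(R)=\Omega^\lambda\psi$ and $\iota$ is injective, $R=0$.
\end{proof}

\subsection{For Dispersive Solutions}
Let $|R|^2$ be the sum of the squares of the Cartesian components of $R$.

\begin{proposition}\label{prop.norad}
Let $g$ be dispersive. If $r^\lambda|R|\to0$ as $r\to\infty$ for each fixed $(u,\theta)$, then $g$ is flat.
\end{proposition}
\begin{proof}
The standard bound $|\partial^lf|\leq C(1+|u|)^{-l}\sum_{|I|\leq l}|Z^If|$ and (\ref{eq.decay}) give
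\begin{equation}\label{eq.dom}
|R|\leq C(1+t+r)^{-\lambda}(1+|u|)^{-2}.
\end{equation}
Since $2\lambda=n-1$, dominated convergence shows that
$$
E(t):=\int_{\mathbb R^n}|R(t,x)|^2dx=\int_{-\infty}^t\int_{\mathbb S^{n-1}}\big(r^\lambda|R|\big)^2\Big|_{r=t-u}\,d\theta\,du\longrightarrow0\quad\text{as } t\to\infty.
$$

For fixed $\mu,\nu$ regard $G_{\alpha\beta}=R_{\alpha\beta\mu\nu}$ as a $2$-form. The Bianchi identities and (\ref{eq.vac}) give $|dG|+|\operatorname{div}_gG|\leq C|\partial h||R|$. Add up the Maxwell energy currents of these forms:
$$
J_\alpha=\sum_{\mu,\nu}\big(G_{\alpha\gamma}G_\beta{}^\gamma-\tfrac14g_{\alpha\beta}G_{\gamma\delta}G^{\gamma\delta}\big)\nabla^\beta t.
$$
The slices are uniformly space-like, because $h\to0$ at infinity. Hence $J(\nabla t)\simeq|R|^2$ and
$$
|\operatorname{div}_gJ|\leq C|\partial h||R|^2\leq C(1+t)^{-\lambda}|R|^2.
$$
By (\ref{eq.dom}) there is no boundary term at $r=\infty$, so for $t_1\leq t_2$
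$$
E(t_1)\leq CE(t_2)+C\int_{t_1}^{t_2}(1+t)^{-\lambda}E(t)\,dt.
$$
As $\lambda>1$, Gronwall's inequality gives $E(t_1)\leq C'E(t_2)$ with $C'$ independent of $t_2$. Letting $t_2\to\infty$ shows that $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Part (i) is Proposition \ref{prop.metric}. For (ii), let $\mathcal E$ be the set of $(u,\theta)$ for which $c_{u,\theta}$ has a conformal endpoint of class $C^k$ for some $k>\lambda$ with $k\geq2$. We assume that $\mathcal E$ is dense and prove that $g$ is flat.

Let $(u,\theta)\in\mathcal E$. By Propositions \ref{prop.metric} and \ref{prop.end}, $\gamma-\sigma$ is a $C^k$ function of $\rho$ and is $O(\rho^\lambda)$. Its Taylor coefficients of order at most $n/2-1$ therefore vanish, and
$$
\gamma-\sigma=O(\rho^{\min(k,n/2)})=o(\rho^\lambda).
$$
This is where we use that $\lambda$ is not an integer.

The tensors $\rho^{-\lambda}(\gamma-\sigma)$ form a family which is bounded in $C^\infty$ on compact subsets of $\mathbb R\times\mathbb S^{n-1}$. As $\rho\to0$ they tend to zero on the dense set $\mathcal E$. By the Arzel\`a--Ascoli theorem they tend to zero locally uniformly, with all derivatives in $(u,\theta)$. Now (\ref{eq.compare}) gives $r^\lambda\partial_u^2\hat h\to0$, and (\ref{eq.riem}) gives $r^\lambda|R|\to0$. By Proposition \ref{prop.norad}, $g$ is flat.
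\end{proof}

\section{Half-Integer Expansions}\label{sec.half}

It remains to prove smoothness in $\xi=r^{-1/2}$. Let $\mathcal S_l$ be the space of functions $f$ with $\partial_\xi^jf\in S^0$ for $0\leq j\leq l$. It is preserved by $\partial_u$, $\xi\partial_\xi$, $\partial_A$ and by composition with smooth functions. Also $\xi\mathcal S_l\subset\mathcal S_{l+1}$, and $\mathcal S_\infty=\bigcap_l\mathcal S_l$ consists of the functions which are smooth in $(u,\xi,\theta)$ up to $\xi=0$.

\begin{lemma}\label{lem.half}
Under the hypotheses of Theorem \ref{thm.half}, $H=r^\lambda h$ lies in $\mathcal S_\infty$.
\end{lemma}
\begin{proof}
In wave coordinates, (\ref{eq.vac}) takes the form $g^{\alpha\beta}\partial_\alpha\partial_\beta h=B(h)(\partial h,\partial h)$, with $B$ smooth near $h=0$. We have $\partial_r=-\frac12\xi^3\partial_\xi$ and
$$
r^\lambda\Box_m(r^{-\lambda}H)=-2\partial_u\partial_rH+\partial_r^2H+r^{-2}\big(\Delta_\sigma-\lambda(\lambda-1)\big)H.
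$$
After multiplication by $r^\lambda$, every nonlinear term has a factor $r^{-\lambda}=\xi^{n-1}$. Dividing by $\xi^3$ we obtain
$$
\partial_u\partial_\xi H=\xi\,G_1+\xi^{n-4}G_2.
$$
Here $G_1,G_2$ are smooth functions of $\xi$, $\theta$ and the derivatives of $H$ of order at most two by $\partial_u,\xi\partial_\xi,\partial_A$.

We know that $H\in\mathcal S_0$. If $H\in\mathcal S_l$, the right side lies in $\mathcal S_l$, since $n\geq4$. Integrating in $u$ from $u_0$, where $H$ is smooth in $(\xi,\theta)$, gives $\partial_\xi H\in\mathcal S_l$. So $H\in\mathcal S_{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.half}]
By Lemma \ref{lem.half}, $\Gamma\in r^{-\lambda}\mathcal S_\infty$. Together with (\ref{eq.gamma}) this gives $\Gamma(L,L)\in r^{-\lambda-1}\mathcal S_\infty$. Now take $\xi=s^{-1/2}$. Since $(r')^{-1/2}=\xi\,(r'/s)^{-1/2}$, the function $F$ in (\ref{eq.F}) is smooth in $(u,\xi,\theta,y,z)$.

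If $y,z\in\mathcal S_l$, the integrals in (\ref{eq.fix}) lie in $\mathcal S_l$. The factor in front of them is $\xi^{n-3}$, so $y,z\in\mathcal S_{l+1}$. Hence $y\in\mathcal S_\infty$. The coefficients in (\ref{eq.NU}) are the $g$-products of $\rho\Phi_u$ and $\rho\Phi_A$, so they lie in $\mathcal S_\infty$ as well.
\end{proof}

\begin{remark}
For $n\geq6$ the hypothesis of Theorem \ref{thm.half} holds whenever $g$ agrees for $t-r\leq u_0$ with a Schwarzschild metric in its standard wave coordinates. Indeed, the equation for the harmonic radius has exponents $1$ and $1-n$ at infinity. These do not differ by a multiple of $n-2$, so the metric components are analytic in $1/r$.
\end{remark}

\end{document}
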